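\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ub}{\overline{\mathbf{u}}}
\newcommand{\ut}{\widetilde{\mathbf{u}}}
\newcommand{\hb}{\underline{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
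\newcommand{\sS}{\mathsf{S}}
\newcommand{\RL}{{\rm RL}}
\newcommand{\init}{{\rm in}}
\newcommand{\ff}{{\rm f}}
\newcommand{\app}{{\rm app}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The rigid-lid limit of the multilayer shallow water system:\\ sharp conditions on the shear and on the surface deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid $N$-layer Saint-Venant system with a free surface as the density contrast $\rr^2$ tends to zero. Duch\^ene justified the rigid-lid and Boussinesq approximations in this limit over a flat bottom, for small shear and for surface deformations of size $\rr$. We replace both smallness assumptions by optimal ones. The shear only has to satisfy an explicit Froude number condition, which describes exactly the component of the domain of hyperbolicity containing the states at rest. Under this condition solutions exist on a uniform time interval, over topographies of order one. In dimension two and for compactly supported topographies, they converge without loss of derivatives for as long as the rigid-lid solution remains regular and hyperbolic. Over a flat bottom the approximation persists for surface deformations of size $\rr^{3/4}$ in Sobolev spaces, and of size $\rr^{1/2}$ for localized data. Both exponents are sharp.
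\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the models and the problem}

Consider $N\ge2$ superposed layers of homogeneous inviscid fluid in hydrostatic balance, in horizontal dimension $d\in\{1,2\}$. In the dimensionless variables of \cite{D16}, they obey the \emph{free-surface system}
\begin{equation}\label{FS}
\partial_th_n+\nabla\cdot(h_n\bu_n)=0,\qquad
\partial_t\bu_n+(\bu_n\cdot\nabla)\bu_n+\frac1{\gamma_n}\sum_{i=1}^nr_i\nabla\zeta_i=0\qquad(n=1,\dots,N).
\end{equation}
Layer $n$ has velocity $\bu_n$, density $\gamma_n$ and thickness $h_n=\delta_n+\zeta_n-\zeta_{n+1}$. The surface deformation is $\zeta_1$, and $\zeta_{N+1}=b(\bx)$ is the bottom. We fix positive numbers $\delta_1,\dots,\delta_N$ and $r_2,\dots,r_N$, each family having sum one, and set
\[
\gamma_n=1-\rr^2\sum_{i>n}r_i,\qquad r_1=\gamma_1/\rr^2 .
\]
Thus $\rr^2=\gamma_N-\gamma_1$ is the density contrast. Throughout, $b$ is smooth and bounded with all its derivatives, $\sup b<\delta_N$, and $\hb=1-b$ is the depth at rest.

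The formal limit as $\rr\to0$ is the \emph{rigid-lid system} with Boussinesq approximation, in which $\zeta_1=0$ and $\nabla\pi$ is a Lagrange multiplier:
\begin{equation}\label{RL}
\partial_th_n+\nabla\cdot(h_n\bu_n)=0,\qquad
\partial_t\bu_n+(\bu_n\cdot\nabla)\bu_n+\nabla\pi+\sum_{i=2}^nr_i\nabla\zeta_i=0\qquad(n=1,\dots,N).
\end{equation}
This system filters out the fast surface waves. With $p=\zeta_1/\rr$, these are described by the \emph{one-layer system}
\begin{equation}\label{SV}
\partial_tp+\rr^{-1}\nabla\cdot\big((\hb+\rr p)\bu\big)=0,\qquad \partial_t\bu+(\bu\cdot\nabla)\bu+\rr^{-1}\nabla p=0,
\end{equation}
or by its linearization
\begin{equation}\label{AC}
\partial_tp+\rr^{-1}\nabla\cdot(\hb\bu)=0,\qquad \partial_t\bu+\rr^{-1}\nabla p=0 .
\end{equation}

Duch\^ene \cite[Theorems 1.1 and 1.2]{D16} proved that solutions to \eqref{FS} exist on a time interval independent of $\rr$ under three assumptions: $b=0$, $\zeta_1=O(\rr)$, and the shear velocities $\bu_n-\bu_{n-1}$ lie below a non-explicit threshold. For $d=2$ he showed that, on some time interval and in $H^{s'}$ for $s'<s$, an $H^s$ solution is asymptotic to the superposition of solutions to \eqref{RL} and \eqref{AC}. We ask:

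\smallskip\noindent\emph{How large may the shear, the topography and the surface deformation be, and for how long does the rigid-lid approximation hold?}

\subsection{Main results}

A \emph{state} is a pair $(\bh,\bu)\in(0,\infty)^N\times(\RR^d)^N$. Its \emph{characteristic speeds} are the $c\in\mathbb C$ for which the system linearized about this constant state has a nonzero solution proportional to $e^{i(\be\cdot\bx-ct)}$, for some unit vector $\be$. The value $\rr=0$ refers to \eqref{RL}. For $w\in\RR^N$ let
\[
\mu_\rr(\bh,w)=\max\Big\{\sum_{n=1}^N\gamma_n\frac{w_n^2}{h_n}(z_n-z_{n+1})^2\ :\ \sum_nr_nz_n^2=1\Big\},
\]
where $z_{N+1}=0$. If $\rr=0$ we also set $z_1=0$ and omit $n=1$ in the constraint. We define a Froude number by
\begin{equation}\label{Fr}
\Fr_\rr(\bh,\bu)^2=\max_{|\be|=1}\ \min_{c\in\RR}\ \mu_\rr\big(\bh,(\bu_n\cdot\be-c)_n\big).
\end{equation}
For two layers, $\Fr_0^2=|\bu_2-\bu_1|^2/(r_2(h_1+h_2))$.

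\begin{Theorem}[Domain of hyperbolicity]\label{T.hyp}
Let $\rr\in[0,1)$ and $\cH_\rr=\{\Fr_\rr<1\}$.
\begin{enumerate}
\item[(i)] The set $\cH_\rr$ is open and convex, and all characteristic speeds are real on it.
\item[(ii)] Every state with $\Fr_\rr=1$ is a limit of states with the same thicknesses and a non-real speed. Hence $\cH_\rr$ is the largest connected open set of states with real speeds that contains a state at rest.
\item[(iii)] Let $\lambda_n^{-2}=\gamma_nh_n^{-1}(r_n^{-1}+r_{n+1}^{-1})$, with $r_{N+1}^{-1}=0$, and $r_1^{-1}=0$ if $\rr=0$. Then
\[
\max_{n,m}\frac{|\bu_n-\bu_m|}{\lambda_n+\lambda_m}\le\Fr_\rr\le\sqrt2\,\max_{n,m}\frac{|\bu_n-\bu_m|}{\lambda_n+\lambda_m}.
\]
\end{enumerate}
\end{Theorem}

From now on $s>d/2+1$, and we measure solutions to \eqref{FS} through
\[
U=(\rr^{-1}\zeta_1,\zeta_2,\dots,\zeta_N,\bu_1,\dots,\bu_N).
\]
We set $\iota=0$ if $b=0$, and $\iota=1$ otherwise.

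\begin{Theorem}[Large time well-posedness]\label{T.WP}
Let $M,h_0>0$ and $F_0<1$. There exist $\rr_0,C>0$ with the following property. If $0<\rr<\rr_0$ and
\[
|U^\init|_{H^s}\le M,\qquad \inf_{n,\bx}h_n^\init\ge h_0,\qquad\sup_\bx\Fr_0(\bh^\init,\bu^\init)\le F_0,
\]
then \eqref{FS} has a unique solution $U\in C^0([0,T];H^s)$ with datum $U^\init$, where $T^{-1}=C(|U^\init|_{H^s}+\iota)$. It satisfies $|U(t)|_{H^s}\le C|U^\init|_{H^s}$, $h_n\ge h_0/2$ and $\Fr_0\le(1+F_0)/2$.
\end{Theorem}

A solution to \eqref{RL} is \emph{admissible} on $[0,T]$ if $\zeta_n,\bu_n\in L^\infty(0,T;H^s)$, $\nabla\pi\in L^\infty(0,T;L^2)$, $\inf h_n>0$ and $\sup\Fr_0<1$. Given such a solution and a fast wave $(p^\ff,\bu^\ff)$, we write
\[
U^\app=(p^\ff,\zeta_2^\RL,\dots,\zeta_N^\RL,\bu_1^\RL+\bu^\ff,\dots,\bu_N^\RL+\bu^\ff).
\]
Let $\Pi$ be the orthogonal projection of $L^2(\hb\,d\bx)^d$ onto gradient fields.

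\begin{Theorem}[Strong convergence]\label{T.conv}
Let $U^\init=(p^\init,\zeta_2^\init,\dots,\bu_N^\init)\in H^s$ be independent of $\rr$, and let $\bh^0$ be the corresponding thicknesses with $\zeta_1=0$. Assume $\inf h^0_n>0$ and $\sup\Fr_0(\bh^0,\bu^\init)<1$, and set $\ub^0=\hb^{-1}\sum_nh_n^0\bu_n^\init$.
\begin{enumerate}
\item[(i)] On some time interval, \eqref{RL} has an admissible solution with data $\zeta_n^\init$, $\bu_n^\init-\Pi\ub^0$. Admissible solutions are determined by their data.
\item[(ii)] Let $b$ be compactly supported, and let $[0,T]$ be \emph{any} interval on which this solution is admissible. Let $(p^\ff,\bu^\ff)$ have datum $(p^\init,\Pi\ub^0)$ and solve \eqref{AC} if $d=2$, or \eqref{SV} if $d=1$. If $d=1$, assume that it is bounded in $C^0([0,T];H^s)$ as $\rr\to0$, which is true for $T$ small. Then for $\rr$ small the solution $U$ to \eqref{FS} exists on $[0,T]$, and
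\[
\|U-U^\app\|_{L^\infty(0,T;H^s)}\to0\qquad(\rr\to0).
\]
\item[(iii)] If moreover $d=2$ and $b=0$, then $\|U-U^\app\|_{L^\infty(0,T;L^2)}=O(\rr^{1/4})$.
\end{enumerate}
\end{Theorem}

In the next statement $U^\init$ is allowed to be unbounded as $\rr\to0$.

\begin{Theorem}[Large surface deformations]\label{T.large}
Let $d=2$, $b=0$, $s>4$, and fix an admissible solution to \eqref{RL} on $[0,T]$. Let $(p^\ff,\bu^\ff)$ solve \eqref{SV} with an irrotational datum, depending on $\rr$, such that for some $\eps=\eps(\rr)\ge\rr$ one of the following holds:
\begin{enumerate}
\item[(a)] $\rr\,|(p^\ff,\bu^\ff)(0)|_{H^s}\le\eps$ and $\eps\le c_0(\rr/T)^{3/4}$;
\item[(b)] $\rr\,(p^\ff,\bu^\ff)(0)=\eps(f,\nabla\phi)$ with fixed $f,\phi\in C_c^\infty$, and $\eps\le c_0(\rr/T)^{1/2}$.
\end{enumerate}
Here $c_0>0$ depends only on $s$, and on $f,\phi$ in case (b). Then for $\rr$ small, $(p^\ff,\bu^\ff)$ and the solution $U$ to \eqref{FS} with datum $U^\app(0)$ exist on $[0,T]$. One has $U-U^\app\to0$ in $L^\infty(0,T;H^\sigma)$ for all $\sigma<s/2$, and
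\[
\|U-U^\app\|_{L^\infty(0,T;L^2)}\le C\eps\rr^{-1/2}\ \text{ in case (a)},\qquad
\|U-U^\app\|_{L^\infty(0,T;L^2)}\le C\eps|\log\rr|\ \text{ in case (b)}.
\]
\end{Theorem}

\begin{Theorem}[Breakdown]\label{T.blow}
Let $b=0$ and let $f\in C_c^\infty((-1,1)^d)$ be nonnegative and nonzero. There exists $C_0$ with the following property. If $0<\rr\le\min(T,1/2)$ and $T\le1$, then \eqref{FS} has no $C^1$ solution on $[0,T]\times\RR^d$ with data $\bu_n=0$, $\zeta_2=\dots=\zeta_N=0$ and
\begin{enumerate}
\item[(a)] $\zeta_1=\eps\ell^{-1/2}f(x,y/\ell)$, where $d=2$, $\ell=(T/\rr)^{1/2}$ and $\eps\ge C_0(\rr/T)^{3/4}$; or
\item[(b)] $\zeta_1=\eps f$, where $d=2$ and $\eps\ge C_0(\rr/T)^{1/2}$; or
\item[(c)] $\zeta_1=\eps f$, where $d=1$ and $\eps\ge C_0\,\rr/T$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In each case of Theorem~\ref{T.blow}, $|\zeta_1|_{H^s}\le C\eps$ initially and the associated rigid-lid solution is at rest. So the two thresholds of Theorem~\ref{T.large} are optimal up to the value of $c_0$. The assumption $\zeta_1=O(\rr)$ of \cite{D16} is optimal for $d=1$, but not for $d=2$.
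\end{Remark}

\begin{Remark}
The condition $\sup\Fr_0<1$ cannot be weakened. Any datum that violates it has arbitrarily small perturbations with a non-real characteristic speed (Corollary~\ref{C.sharp}). Such speeds are known to cause Hadamard instability; see \cite{LNT}.
\end{Remark}

\begin{Remark}
The dependence on $N$ of the threshold on the shear was left open in \cite{D16}. For equal layers, $h_n=1/N$ and $r_n=1/(N-1)$, Theorem~\ref{T.hyp}(iii) gives
\[
\tfrac{N-1}2\max_{n,m}|\bu_n-\bu_m|\le\Fr_0\le N\max_{n,m}|\bu_n-\bu_m|.
\]
The best threshold on $\max_n|\bu_n-\bu_{n-1}|$ is therefore of order $N^{-2}$. Discretizations of a fixed non-constant continuous velocity profile leave $\cH_0$ for large $N$, whatever its Richardson number. By Corollary~\ref{C.sharp}, this obstruction to uniformity in $N$ lies in the system and not in the method.
\end{Remark}

\begin{Remark}
We do not prove Theorem~\ref{T.large} over topography or for $s\le4$, and we do not determine the best constants $c_0$ and $C_0$.
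\end{Remark}

\subsection{Discussion and strategy}

The Hessian of the energy, computed in a frame moving with speed $c$ in the direction $\be$, symmetrizes the symbol of \eqref{FS}. It is positive for some $c$, for each $\be$, exactly when $\Fr_\rr<1$. The characteristic speeds solve a quadratic eigenvalue problem with tridiagonal matrices. This structure implies that, at a generic point where positivity is lost, two speeds collide and leave the real axis.

For the uniform estimates we use the mean velocity and the shear velocities as unknowns. The singular part of the system is then the linear operator $\rr^{-1}L$ of \eqref{AC}. The symmetrizer depends only on the thicknesses and the shear, which remain bounded even when the surface wave is large. Its nonlocal part of order one contains the Leray projection, which annihilates the range of $L$ for every topography. Derivatives are measured with a weighted Hodge Laplacian, which commutes with $L$ and has a scalar principal symbol.

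The growth rate in these estimates is linear in the Lipschitz norm of the solution. A large surface wave is thus acceptable if dispersion makes that norm integrable in time. All convergence results follow from one superposition principle, Proposition~\ref{P.super}.

\subsection{Related earlier results}

The rigid-lid limit was first justified in \cite{D14}, for two layers and $d=1$, and then in \cite{D16}, which is to our knowledge the best previous result. From these works we take the use of shear variables and the splitting of the symmetrizer according to powers of $\rr$.

Positivity of the energy in a moving frame is Ripa's sufficient condition for stability \cite{Ripa}. Monjarret \cite{Mon} used the corresponding symmetrizer, in the frame of the mean velocity, to prove well-posedness for fixed $\rr$ and small shear. What Theorem~\ref{T.hyp} adds is that this condition, once optimized over frames, is also necessary. Precise results were available for two layers \cite{GLS,BR} and for some three-layer flows \cite{Chu}. Estimates uniform in $N$ have been obtained after adding a thickness diffusivity \cite{Adim}. The recent theory \cite{DDM} of three-scale singular limits concerns Friedrichs-symmetric systems with well-prepared data.

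For a single layer, the problem is the low Mach number limit. The use of dispersion for ill-prepared data goes back to Ukai \cite{Ukai}, and large topography is treated in \cite{BM}. Sideris \cite{Sid97} proved long-time existence for localized, slightly rotational two-dimensional flows, and unbounded families of data are considered in \cite{DH}. Our breakdown argument is of the type introduced by Sideris \cite{Sid85} and Rammaha \cite{Ram}. It uses an exponential weight, as in \cite{YZ}; see \cite{LS} and its references for this method applied to the Euler equations.

\subsection{Outline of the paper}

Section~\ref{S.hyp} proves Theorem~\ref{T.hyp}. The uniform estimates are derived in Section~\ref{S.energy}, and Section~\ref{S.WP} deduces Theorem~\ref{T.WP} and a stability lemma. Theorems~\ref{T.conv} and~\ref{T.large} are proved in Section~\ref{S.conv}, and Theorem~\ref{T.blow} in Section~\ref{S.blow}. Appendix~\ref{S.app} fixes notations and states the results that we quote.

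\section{The domain of hyperbolicity}\label{S.hyp}

Let $I=\{1,\dots,N\}$ if $\rr>0$ and $I=\{2,\dots,N\}$ if $\rr=0$. Set $\sR=\diag(r_n)_{n\in I}$, and let $\sG(w)$ be the symmetric matrix of the form
\[
z\in\RR^I\mapsto\sum_{n=1}^N\gamma_n\frac{w_n^2}{h_n}(z_n-z_{n+1})^2 .
\]
It is tridiagonal, with off-diagonal entries $-\gamma_nw_n^2/h_n$ for $n\in I$, $n<N$. The number $\mu(w)=\mu_\rr(\bh,w)$ is the largest eigenvalue of $\sR^{-1}\sG(w)$. We write $w-c$ for $(w_n-c)_n$.

Fix $\be$ and put $w_n=\bu_n\cdot\be$. Perturbations of the velocities orthogonal to $\be$ decouple and have the real speeds $w_n$. The other plane waves, with amplitudes $z_n$ for $\zeta_n$ and $\dot w_n$ for $\bu_n\cdot\be$, satisfy
\[
(w_n-c)(z_n-z_{n+1})+h_n\dot w_n=0,\qquad\gamma_n(w_n-c)\dot w_n+\sum_{i\le n}r_iz_i=0 .
\]
When $\rr=0$, the term $r_1z_1$ is replaced by the amplitude of $\pi$. Eliminating $\dot w_n$ and subtracting consecutive equations, we find that the remaining speeds are the roots of
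\begin{equation}\label{char}
\det\big(\sR-\sG(w-c)\big)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.hyp}]
(i) The function $(w_n-c)^2/h_n$ is jointly convex in $(h_n,w_n,c)$. Maximizing in $z$, minimizing in $c$ and maximizing in $\be$ preserve convexity. So $\Fr_\rr^2$ is convex, hence continuous, and $\cH_\rr$ is open and convex.

Suppose that $\mu(w-c_1)<1$ with $c_1\in\RR$. Let $c$ solve \eqref{char}, with null vector $z\in\mathbb C^I$. Then $c'\mapsto z^*(\sR-\sG(w-c'))z$ is a real quadratic polynomial with negative leading coefficient, and it is positive at $c_1$. Its roots are therefore real, and $c$ is one of them.

(ii) Let $m(w)=\min_c\mu(w-c)$, and choose $\be$ with $m(w)=1$. We only perturb the components $w_n=\bu_n\cdot\be$. The function $c\mapsto\mu(w-c)$ is a maximum of quadratic polynomials whose leading coefficients have a positive lower bound. It is thus strongly convex, and has a unique minimizer $c_*(w)$, which depends continuously on $w$.

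We claim that the eigenvalue $\mu(w-c_*(w))$ is simple for a dense set of $w$. If not, it is multiple on some ball $O$, on which we may assume that the $w_n$ are pairwise distinct. A symmetric tridiagonal matrix with nonzero off-diagonal entries has simple eigenvalues. Hence $c_*(w)=w_n$ for some $n\in I$ with $n<N$, and by continuity $n$ is constant on $O$.

The matrix $\sR^{-1/2}\sG(w-w_n)\sR^{-1/2}$ then splits into two blocks, each with simple eigenvalues. Their largest eigenvalues must both equal $m(w)>0$ throughout $O$. But the first block is a function of $(w_i-w_n)_{i<n}$, homogeneous of degree two, and the second is a function of $(w_i-w_n)_{i>n}$. Dilating the first family while keeping the second fixed gives a contradiction, which proves the claim.

By the claim and homogeneity, we may assume that $m(w)=1$ and that $\mu(w-c_*)$ is simple. Then $c\mapsto\mu(w-c)$ extends near $c_*$ to a non-constant holomorphic eigenvalue $\varphi(c)$ of $\sR^{-1}\sG(w-c)$, with $\varphi(c_*)=1$ and $\varphi\ge1$ on the real axis. By the open mapping theorem, for $\kappa>1$ close to $1$ the equation $\varphi(c)=\kappa^{-2}$ has a solution $c$, which cannot be real. Then $\kappa c$ is a non-real speed of $\kappa w$.

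Finally, a connected open set that meets $\cH_\rr$ without being contained in it must contain a state with $\Fr_\rr=1$. It therefore contains states with a non-real speed.

(iii) By the Cauchy--Schwarz inequality,
\[
(z_n-z_{n+1})^2\le(r_n^{-1}+r_{n+1}^{-1})(r_nz_n^2+r_{n+1}z_{n+1}^2),
\]
where terms with an index outside $I$ are omitted. For each $n$ equality holds for some $z$ supported in $\{n,n+1\}$. Hence $\max_nw_n^2/\lambda_n^2\le\mu(w)\le2\max_nw_n^2/\lambda_n^2$. Since intervals that meet pairwise have a common point,
\[
\min_c\max_n\frac{|w_n-c|}{\lambda_n}=\max_{n,m}\frac{|w_n-w_m|}{\lambda_n+\lambda_m}.
\]
It remains to maximize over $\be$.
\end{proof}

\begin{Corollary}\label{C.sharp}
Let $\rr\in[0,1)$, and consider $H^s$ data with $\inf h_n>0$ and $\sup\Fr_\rr\ge1$. There are perturbations of the velocities, arbitrarily small in $H^s$ and preserving $\sum h_n\bu_n$, that have a non-real speed at some point. If $\rr=0$, this speed persists for \eqref{FS} when the density contrast and the surface deformation are small.
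\end{Corollary}

\begin{proof}
The function $\Fr_\rr$ is continuous and tends to $0$ as $|\bx|\to\infty$, so it equals $1$ at some point $\bx_0$. Multiply the perturbation given by Theorem~\ref{T.hyp}(ii) by a cut-off function equal to $1$ at $\bx_0$, and subtract its $h_n$-weighted vertical mean. The subtraction only shifts the speeds by a real number.

For the last assertion, rescale $z_1$ by $\rr$. Then \eqref{char} is a polynomial equation in $c$ whose coefficients are continuous at $\rr=0$, and Hurwitz's theorem applies.
\end{proof}

\section{Uniform energy estimates}\label{S.energy}

\subsection{A Galilean formulation}

Set $p=\zeta_1/\rr$, $h=\sum_nh_n=\hb+\rr p$, $\eta_n=\sum_{i\ge n}h_i$, and
\[
\ub=\frac1h\sum_nh_n\bu_n,\qquad\ut_n=\bu_n-\ub,\qquad\bv_n=\bu_n-\bu_{n-1}.
\]
We shall use the variables
\[
V=(p,\ub,Z),\qquad Z=(\zeta_n,\bv_n)_{2\le n\le N},\qquad a=(h_1,\dots,h_N,\bv_2,\dots,\bv_N).
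\]
The $\ut_n$ are smooth functions of $a$, linear in the $\bv_j$. If $a^0(\bx)$ denotes the value of $a$ at rest, then $a-a^0$ is a linear function of $(\rr p,Z)$.

The number $\Fr_0$ depends only on $a$, so we regard $\cH_0$ as a convex open set of values of $a$. The letter $K$ will denote a compact convex subset of $\cH_0$ containing the range of $a^0$. Every compact subset of $\cH_0$ lies in the interior of such a set. When $a$ takes values in $K$, the $H^s$ norms of $U$ and $V$ are equivalent by \eqref{Moser}, with constants independent of $\rr$.

Since $r_1/\gamma_n=\rr^{-2}-\gamma_n^{-1}\sum_{i=2}^nr_i$, the pressure term in \eqref{FS} equals $\rr^{-1}\nabla p+\nabla\psi_n$, where
\[
\psi_n=\gamma_n^{-1}\sum_{i=2}^nr_i(\zeta_i-\rr p).
\]
Hence \eqref{FS} is equivalent to
\begin{equation}\label{FSV}
\left\{\begin{aligned}
&\partial_tp+\rr^{-1}\nabla\cdot(\hb\ub)+\nabla\cdot(p\ub)=0,\\
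&\partial_t\ub+\rr^{-1}\nabla p+(\ub\cdot\nabla)\ub+\Phi^u=0,\\
&\partial_t\zeta_n+\nabla\cdot(\eta_n\ub)+\Phi^\zeta_n=0,\\
&\partial_t\bv_n+(\ub\cdot\nabla)\bv_n+(\bv_n\cdot\nabla)\ub+\Phi^v_n=0,
\end{aligned}\right.\qquad(n=2,\dots,N)
\end{equation}
with
\begin{gather*}
\Phi^u=\frac1h\sum_n\Big(\nabla\cdot(h_n\ut_n\otimes\ut_n)+h_n\nabla\psi_n\Big),\qquad
\Phi_n^\zeta=\nabla\cdot\sum_{i\ge n}h_i\ut_i,\\
\Phi_n^v=(\ut_n\cdot\nabla)\ut_n-(\ut_{n-1}\cdot\nabla)\ut_{n-1}+\nabla(\psi_n-\psi_{n-1}).
\end{gather*}
The terms $\Phi$ are linear in $(\nabla a,\nabla b)$, with coefficients that are smooth in $(\rr^2,a)$. In compact form,
\begin{equation}\label{compact}
\partial_tV+\rr^{-1}LV+\cA[V]V=\mathsf E(a,\nabla b)V,
\end{equation}
where, for $W=(W_p,W_u,W_Z)$,
\[
LW=\big(\nabla\cdot(\hb W_u),\nabla W_p,0\big),\qquad
\cA[V]W=(\ub\cdot\nabla)W+(p\nabla\cdot W_u,0,0)+\sum_j\sC_j(\rr,a)\partial_jW .
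\]
The matrices $\sC_j$ and $\mathsf E$ are smooth, up to $\rr=0$, and $\mathsf E$ is linear in $\nabla b$.

The principal symbol of \eqref{compact} in the direction $\be$ is $\ub\cdot\be+\rr^{-1}\sB$, where
\[
\sB=\sL_h+\rr\sC,\qquad\sC=\sum_je_j\sC_j,\qquad\sL_hW=(h\,\be\cdot W_u,\ W_p\,\be,\ 0).
\]
Let $\sP W=(0,W_u-(\be\cdot W_u)\be,W_Z)$ be the orthogonal projection onto $\ker\sL_h$, and let $\sS_h=\diag(1,h\,{\rm Id},{\rm Id})$. Then $\sP\sL_h=0$, and $\sS_h\sL_h$ is symmetric.

\begin{Lemma}\label{L.sym}
Given $K$, there exist $\rr_0>0$ and symmetric matrices $\beta(a,\be)$ and $\sS_1(\rr,a,\be)$, smooth for $\rr\in[0,\rr_0]$, $a$ near $K$ and $|\be|=1$, such that
\[
\sS=\sS_h+\sP\beta^2\sP+\rr\sS_1
\]
is positive definite and $\sS\sB$ is symmetric.
\end{Lemma}

\begin{proof}
For $a\in\cH_0$, the numbers $c$ with $\mu_0(\bh,(\ut_n\cdot\be-c)_n)<1$ form a nonempty interval, and this inequality is an open condition in $(a,\be)$. A partition of unity gives a smooth choice $c(a,\be)$. Put $w_n=\ut_n\cdot\be-c(a,\be)$.

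A variation $\dot V$ induces variations $\dot h_n$ and $\dot\bu_n$, with $\dot\zeta_1=\rr\dot p$. Define
\[
\cQ_\rr(\dot V)=\gamma_1\dot p^2+\sum_{n\ge2}r_n\dot\zeta_n^2+\sum_n\gamma_n\big(h_n|\dot\bu_n|^2+2w_n\dot h_n\,\be\cdot\dot\bu_n\big).
\]
This form is smooth in $(\rr,a,\be)$ up to $\rr=0$. Completing the squares shows that $\cQ_0$ is positive definite, and hence so is $\cQ_\rr$ for $\rr$ small.

We check that $\cQ_\rr$ symmetrizes $\sB$ for $\rr>0$, working in the variables $(\dot h_n,\dot\bu_n)$. On the components of the $\dot\bu_n$ orthogonal to $\be$, the form and the symbol are both diagonal. On $(\dot h_n,\be\cdot\dot\bu_n)$, the matrix of the form and the symbol minus $\ub\cdot\be+c$ are respectively
\[
\mathsf Q=\begin{pmatrix}\mathsf M&\Gamma\mathsf W\\\Gamma\mathsf W&\Gamma\diag(h_n)\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&\Gamma^{-1}\\\Gamma^{-1}&0\end{pmatrix}\mathsf Q .
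\]
Here $\Gamma=\diag(\gamma_n)$, $\mathsf W=\diag(w_n)$ and $\mathsf M_{nm}=\sum_{i\le\min(n,m)}r_i$. Their product is symmetric.

At $\rr=0$ we have $\sum\dot h_n=0$. Differentiating $\sum h_n\ut_n=0$ gives $\sum(h_n\dot\ut_n+\dot h_n\ut_n)=0$. These two identities cancel the cross terms involving $\be\cdot\dot\ub$, so that
\begin{equation}\label{Q0}
\cQ_0(\dot V)=\dot p^2+h(\be\cdot\dot\ub)^2+\cQ_0(\sP\dot V).
\end{equation}

The eigenvalues of $\sL_h$ are $0$ and $\pm\sqrt h$. For $\rr$ small, let $\sP_\rr$ be the total spectral projection of $\sB$ for the eigenvalues near $0$. It is smooth, it commutes with $\sB$, and $\sP_0=\sP$. For any $k>0$, the positive form $\sS(\dot V)=\cQ_\rr(\dot V)+k\cQ_\rr(\sP_\rr\dot V)$ therefore symmetrizes $\sB$. By \eqref{Q0}, its value at $\rr=0$ is
\[
\sS_h(\dot V)+\big((1+k)\cQ_0-\sS_h\big)(\sP\dot V).
\]
Choose $k$ so large that $(1+k)\cQ_0-\sS_h$ is positive definite, and let $\beta$ be its square root. Taylor's formula in $\rr$ defines $\sS_1$.
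\end{proof}

For fixed $\rr$, the theory of symmetrizable systems \cite[Chapter 7]{Met} now gives a unique local solution in $C^0_tH^s$. It can be continued as long as it is bounded in $H^s$ and $a$ remains in $K$.

The one-layer system \eqref{SV} is \eqref{FSV} without $Z$ and $\Phi$. Everything in Sections~\ref{S.energy} and~\ref{S.WP} applies to it, with $a=h$ and $\sS=\sS_h$.

\subsection{$L^2$ energy estimate}

In the rest of this section, $V\in C^0([0,T];H^s)$ solves \eqref{compact}, and
\begin{equation}\label{hypV}
a(t,\bx)\in K,\qquad|\nabla a(t,\bx)|\le M .
\end{equation}
We set $\omega(t)=|V(t)|_{W^{1,\infty}}+\iota$ and $\Omega(t)=\int_0^t\omega$. No bound on $p$ or $\ub$ is assumed. The constants $\rr_0$ and $C_0$ depend on $K$, while $C_1$ and the constants in $O(\cdot)$ depend on $K$ and $M$. From the first, third and fourth equations of \eqref{FSV},
\begin{equation}\label{dta}
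|\partial_ta|_{L^\infty}+|\nabla a|_{L^\infty}\le C_1\omega .
\end{equation}

\begin{Proposition}\label{P.L2}
Let $\rr<\rr_0$, and let $W\in C^0([0,T];L^2)$ solve $\partial_tW+\rr^{-1}LW+\cA[V]W=R$ with $R\in L^1_tL^2$. Then
\[
|W(t)|_{L^2}\le C_0e^{C_1\Omega(t)}|W(0)|_{L^2}+C_0\int_0^te^{C_1(\Omega(t)-\Omega(t'))}|R(t')|_{L^2}\,dt' .
\]
\end{Proposition}

\begin{proof}
By Friedrichs' lemma we may assume that $W$ is smooth in $\bx$. Let $L_hW=(\nabla\cdot(hW_u),\nabla W_p,0)$. The equation reads
\[
\partial_tW+\rr^{-1}L_hW+(\ub\cdot\nabla)W+\sum_j\sC_j\partial_jW=R+(W_u\cdot\nabla p,0,0),
\]
and the last term is $O(\omega|W|)$. With the quantization of Appendix~\ref{S.calculus}, define
\[
\mathcal B=\Op(\beta\sP)=\Op(\beta)\,\sP(D/|D|),\qquad\cS_1=\tfrac12\big(\Op(\sS_1)+\Op(\sS_1)^*\big),\qquad\cS=\sS_h+\mathcal B^*\mathcal B+\rr\cS_1 .
\]
This operator is self-adjoint, and $C_0^{-1}\le\cS\le C_0$ if $\rr_0$ is small. Moreover $\|\partial_t\cS\|=O(\omega)$ by \eqref{dta}.

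The operator $\sS_hL_h$ is skew-adjoint, and $\mathcal BL_h=0$ because the Leray projection annihilates gradients. The terms of size $\rr^{-1}$ therefore cancel exactly, and
\[
\frac12\frac d{dt}(\cS W,W)=-\Re(\mathcal TW,W)+\Re(\cS R,W)+O(\omega)|W|_{L^2}^2,\qquad
\mathcal T=\cS_1L_h+\cS\Big(\ub\cdot\nabla+\sum_j\sC_j\partial_j\Big).
\]

All symbols occurring in $\mathcal T$ are smooth functions of $(\rr,a,\be)$, multiplied by at most one factor $\ub$. By \eqref{Cald}, $\mathcal T$ differs from $i\Op(\Sigma)|D|$ by an operator of norm
\[
O\big(|\nabla a|_{L^\infty}(1+|\ub|_{L^\infty})+|\nabla\ub|_{L^\infty}\big)=O(\omega),
\]
where
\[
\Sigma=\sS_1\sL_h+\sS\sC+(\ub\cdot\be)\sS=\rr^{-1}(\sS\sB-\sS_h\sL_h)+(\ub\cdot\be)\sS .
\]
The first expression shows that $\Sigma$ is not singular in $\rr$, and the second that it is symmetric. By \eqref{Cald} again, $\Re(\mathcal TW,W)=O(\omega)|W|_{L^2}^2$. We conclude with Gronwall's lemma.
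\end{proof}

\subsection{$H^s$ energy estimate}

When $b\neq0$, the commutator of $\Lambda^s$ with $\rr^{-1}L$ is of size $\rr^{-1}$. We use instead
\[
\Delta_bW=\Big(\nabla\cdot(\hb\nabla W_p),\ \ \nabla\nabla\cdot(\hb W_u)+\hb^{-1}\nabla^\perp(\hb^2\curl W_u),\ \ \nabla\cdot(\hb\nabla W_Z)\Big),
\]
where the term with $\curl$ is absent if $d=1$. The operator $-\Delta_b$ is self-adjoint and nonnegative for the norm $\int|W_p|^2+\hb|W_u|^2+|W_Z|^2$, and its principal symbol is $\hb|\xi|^2\,{\rm Id}$. One checks that $L(\Delta_b-L^2)=(\Delta_b-L^2)L=0$. Thus $L$ commutes with $\Delta_b$, with its resolvent, and with $\Lambda_b^s=(1-\Delta_b)^{s/2}$.

By Appendix~\ref{S.calculus}, $|\Lambda_b^sW|_{L^2}$ is equivalent to $|W|_{H^s}$, and
\begin{equation}\label{power}
\Lambda_b^s=\hb^{s/2}\Lambda^s+\mathcal R,\qquad\mathcal R\text{ of order }s-1 .
\end{equation}
If $b=0$, then $\Lambda_b^s=\Lambda^s$.

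\begin{Proposition}\label{P.Hs}
Under \eqref{hypV} and for $\rr<\rr_0$, one has $|V(t)|_{H^s}\le C_0e^{C_1\Omega(t)}|V(0)|_{H^s}$.
\end{Proposition}

\begin{proof}
We apply Proposition~\ref{P.L2} to $W=\Lambda_b^sV$, for which $R=\Lambda_b^s(\mathsf EV)-[\Lambda_b^s,\cA[V]]V$. Write $\cA[V]=\sum_j(\mathsf A_j^0+\mathsf A_j^1)\partial_j$, where $\mathsf A_j^0=\sC_j(\rr,a^0)$. The matrices $\mathsf A_j^0$ are bounded with all their derivatives, and constant if $b=0$. By \eqref{Moser},
\[
|\mathsf A_j^1|_{H^s}\le C_0|V|_{H^s},\qquad|\mathsf A_j^1|_{W^{1,\infty}}\le C_1\omega .
\]
For $\mathsf A_j=\mathsf A_j^0+\mathsf A_j^1$, formula \eqref{power} gives
\[
[\Lambda_b^s,\mathsf A_j\partial_j]V=\hb^{s/2}[\Lambda^s,\mathsf A_j]\partial_jV-\mathsf A_j(\partial_j\hb^{s/2})\Lambda^sV+\mathcal R(\mathsf A_j\partial_jV)-\mathsf A_j\partial_j\mathcal RV .
\]
By \eqref{KP}, each term is $O(\omega|V|_{H^s})$ in $L^2$; the last three vanish if $b=0$. Likewise $|\mathsf EV|_{H^s}=O(\omega|V|_{H^s})$. Gronwall's lemma completes the proof.
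\end{proof}

\section{Well-posedness and stability estimates}\label{S.WP}

\subsection{Large time well-posedness; proof of Theorem~\ref{T.WP}}

The admissible initial values of $a$ lie in a compact subset of $\cH_0$ that depends only on $M,h_0,F_0$. Choose $\eta>0$ and $K$ such that the $\eta$-neighborhood of this subset lies in $K$, and such that $h_n\ge h_0/2$ and $\Fr_0\le(1+F_0)/2$ on this neighborhood. Let $C_0\ge1$ be the constant of Proposition~\ref{P.Hs}, which depends only on $K$.

As long as $|a(t)-a(0)|_{L^\infty}\le\eta$ and $|V(t)|_{H^s}\le2C_0|V(0)|_{H^s}$, hypothesis \eqref{hypV} holds and $\omega\le C(|V(0)|_{H^s}+\iota)$. Proposition~\ref{P.Hs} and \eqref{dta} then give
\[
|V(t)|_{H^s}\le C_0e^{Ct(|V(0)|_{H^s}+\iota)}|V(0)|_{H^s},\qquad|a(t)-a(0)|_{L^\infty}\le Ct\,(|V(0)|_{H^s}+\iota).
\]
Both assumed bounds are strictly improved when $t(|V(0)|_{H^s}+\iota)$ is small enough. The theorem follows by continuation.\qed

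\subsection{Stability of approximate solutions}

\begin{Lemma}\label{L.stab}
Let $K_0\subset\cH_0$ be compact, $T,M>0$ and $d/2+1<\sigma<s$. There exist $K$ and $\rr_0,\eta,C>0$ such that the following holds for $\rr<\rr_0$. Let $V'\in L^\infty(0,T;H^s)\cap C^0([0,T];L^2)$ solve \eqref{compact} up to a remainder $R$. Assume that the associated $a'$ takes values in $K_0$, and that
\[
\|\nabla a'\|_{L^\infty_{t,\bx}}+\|V'\|_{L^1_tW^{1,\infty}}\le M .
\]
Let $V^\init\in H^s$ and $A,\cE>0$ satisfy
\[
|V^\init|_{H^s}+\|V'\|_{L^\infty_tH^s}\le A,\qquad|V^\init-V'(0)|_{L^2}+\|R\|_{L^1_tL^2}\le\cE,\qquad\cE^{1-\sigma/s}A^{\sigma/s}\le\eta .
\]
Then the solution $V$ with datum $V^\init$ exists on $[0,T]$, satisfies $a\in K$ and $|\nabla a|\le C$, and
\[
\|V\|_{L^\infty_tH^s}\le CA,\qquad\|V-V'\|_{L^\infty_tL^2}\le C\cE .
\]
\end{Lemma}

\begin{proof}
Let $K$ contain a neighborhood of $K_0$, and set $W=V-V'$. Fix $\eta_1\in(0,1]$ so small that $|W|_{L^\infty}\le\eta_1$ implies $a\in K$.

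As long as $|W|_{W^{1,\infty}}\le\eta_1$, hypothesis \eqref{hypV} holds and $\Omega\le M+2T$. Proposition~\ref{P.Hs} gives $|V|_{H^s}\le CA$. Next,
\[
\partial_tW+\rr^{-1}LW+\cA[V]W=-R-(\cA[V]-\cA[V'])V'+\mathsf E(a,\nabla b)V-\mathsf E(a',\nabla b)V' .
\]
The right-hand side is pointwise at most $|R|+C(1+|V'|_{W^{1,\infty}})|W|$. Proposition~\ref{P.L2} and Gronwall's lemma give $|W|_{L^2}\le C\cE$. By interpolation,
\[
|W|_{W^{1,\infty}}\le C|W|_{H^\sigma}\le C\cE^{1-\sigma/s}A^{\sigma/s}\le\eta_1/2
\]
if $\eta$ is small. The same bound holds at $t=0$, so a continuity argument completes the proof.
\end{proof}

The next lemma removes the loss of derivatives in the convergence. Its proof is the regularization argument of Bona and Smith \cite{BS}, in dyadic form. Let $J_k$ be the Fourier truncation to $|\xi|\le2^k$.

\begin{Lemma}\label{L.tails}
Let $V_\rr$ be solutions on $[0,T]$ with the same datum $U^\init\in H^s$. Assume that they are bounded in $L^\infty_tH^s$ and that $a$ stays in a fixed compact subset of $\cH_0$. Then $\|(1-J_k)V_\rr\|_{L^\infty_tH^s}\to0$ as $k\to\infty$, uniformly for $\rr$ small.
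\end{Lemma}

\begin{proof}
Let $V^k$ be the solution with datum $J_kU^\init$. Apply Lemma~\ref{L.stab} with $V'=V_\rr$. For $k\ge k_0$, where $k_0$ is independent of $\rr$, the solution $V^k$ exists on $[0,T]$ with uniform bounds, and $V^k\to V_\rr$ in $L^\infty_tL^2$. The sequence
\[
c_k=2^{ks}|(J_{k+1}-J_k)U^\init|_{L^2}+2^{-k}|J_{k+1}U^\init|_{H^{s+1}}
\]
is square summable. Proposition~\ref{P.Hs} in $H^{s+1}$, and Lemma~\ref{L.stab} with $V'=V^k$, give
\[
|V^k|_{H^{s+1}}+|V^{k+1}|_{H^{s+1}}\le C2^kc_k,\qquad|V^{k+1}-V^k|_{L^2}\le C2^{-ks}c_k .
\]
The $l$-th dyadic block of $V^{k+1}-V^k$ thus has $H^s$ norm at most $C2^{-|k-l|}c_k$. Summing, $|V_\rr-V^j|_{H^s}^2\le C\sum_{k\ge j}c_k^2$. Since each $V^j$ is bounded in $H^{s+1}$ uniformly in $\rr$, the lemma follows.
\end{proof}

\section{Convergence results}\label{S.conv}

In our variables, a solution to \eqref{RL} is a vector $V^\RL=(0,\ub^\RL,Z^\RL)$ with $\nabla\cdot(\hb\ub^\RL)=0$. It solves the last three equations of \eqref{FSV}, with $\rr=0$ in the coefficients and $\nabla\pi$ in place of $\rr^{-1}\nabla p$. The constraint means that $\Pi\ub^\RL=0$, so
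\begin{equation}\label{press}
\nabla\pi=-\Pi\big((\ub^\RL\cdot\nabla)\ub^\RL+\Phi^u\big).
\end{equation}
By elliptic regularity $\Pi$ is bounded on $H^{s-1}$. Admissible solutions therefore satisfy $\partial_tV^\RL\in L^\infty_tH^{s-1}$.

\subsection{A superposition principle}

The pressure $\pi$ need not be square integrable, so we introduce
\[
\eps_\pi(\rr)=\inf_q\Big\{\|\nabla(\pi-q)\|_{L^1_tL^2}+\rr\|q\|_{L^\infty_tH^s}+\rr\|\partial_tq\|_{L^\infty_tL^2}\Big\}.
\]
Gradients of test functions are dense among $L^1_tL^2$ gradient fields, so $\eps_\pi\to0$. If $b=0$ we may take $q=\pi$, and $\eps_\pi=O(\rr)$. Indeed, summing the momentum equations gives
\[
-\pi=\Delta^{-1}\nabla\cdot\nabla\cdot\sum_nh_n\bu_n\otimes\bu_n+\sum_{i\ge2}r_i\Big(\zeta_i\sum_{n\ge i}\delta_n+\frac{\zeta_i^2}2\Big).
\]

\begin{Proposition}\label{P.super}
Let $V^\RL$ be admissible on $[0,T]$, and set $g=|V^\RL|+|\nabla V^\RL|+|\nabla b|$. For each $\rr$, let $V^\init\in H^s$, and let $V^\ff=(p^\ff,\bu^\ff,0)\in C^0([0,T];H^s)$ solve \eqref{SV} up to a remainder $R^\ff=(R_p^\ff,R_u^\ff)$. Define
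\begin{align*}
A&=1+|V^\init|_{H^s}+\|V^\ff\|_{L^\infty_tH^s},\\
\cE&=|V^\init-V^\RL(0)-V^\ff(0)|_{L^2}+\|R^\ff\|_{L^1_tL^2}+\big\|g\,(|V^\ff|+|\nabla V^\ff|)\big\|_{L^1_tL^2}+\rr A+\eps_\pi .
\end{align*}
Assume that, as $\rr\to0$, $\|V^\ff\|_{L^1_tW^{1,\infty}}$ is bounded and $\cE^{1-\sigma/s}A^{\sigma/s}\to0$ for some $\sigma\in(d/2+1,s)$. Then for $\rr$ small the solution $V$ with datum $V^\init$ exists on $[0,T]$, $a$ stays in a fixed set $K$, and
\[
\|V\|_{L^\infty_tH^s}\le CA,\qquad\|V-V^\RL-V^\ff\|_{L^\infty_tL^2}\le C\cE .
\]
Consequently $\|U-U^\app\|_{L^\infty_tH^{\sigma'}}\le C\cE^{1-\sigma'/s}A^{\sigma'/s}$ for $0\le\sigma'\le s$.
\end{Proposition}

\begin{proof}
Choose $q$ achieving $\eps_\pi$ up to an error $\rr$. Let $\theta_n=(\sum_{i\ge n}\delta_i-b)/\hb$, so that $|\nabla\theta_n|\le C|\nabla b|$. Define $V'$ by
\[
p'=p^\ff+\rr q,\qquad\ub'=\ub^\RL+\bu^\ff,\qquad\zeta_n'=\zeta_n^\RL+\rr\theta_np^\ff,\qquad\bv_n'=\bv_n^\RL .
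\]
Then $V'-V^\RL-V^\ff$ and $a'-a^\RL$ are $O(\cE)$ in $L^\infty_tH^s$, and $\cE\to0$. So $V'$ and $a'$ satisfy the bounds required in Lemma~\ref{L.stab}.

Let $\delta\Phi$ be the difference between the values of $\Phi$ at $(\rr,a')$ and at $(0,a^\RL)$. It is $O(\cE)$ in $L^\infty_tL^2$. Using $\eta_n'=\theta_n(\hb+\rr p^\ff)+\zeta_n^\RL$, we find that the remainders of $V'$ in the four equations of \eqref{FSV} are
\begin{align*}
&R_p^\ff+\rr\partial_tq+\nabla\cdot(p^\ff\ub^\RL)+\rr\nabla\cdot(q\ub'),\\
&R_u^\ff+\nabla(q-\pi)+(\ub^\RL\cdot\nabla)\bu^\ff+(\bu^\ff\cdot\nabla)\ub^\RL+\delta\Phi^u,\\
&\rr\theta_nR_p^\ff+(\hb+\rr p^\ff)\bu^\ff\cdot\nabla\theta_n+\nabla\cdot(\zeta_n^\RL\bu^\ff)+\rr\nabla\cdot(\theta_np^\ff\ub^\RL)+\delta\Phi_n^\zeta,\\
&(\bu^\ff\cdot\nabla)\bv_n^\RL+(\bv_n^\RL\cdot\nabla)\bu^\ff+\delta\Phi_n^v .
\end{align*}
Each is $O(\cE)$ in $L^1_tL^2$, so Lemma~\ref{L.stab} applies. Finally,
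\begin{equation}\label{VtoU}
\bu_n-\bu_n^\RL-\bu^\ff=(\ub-\ub^\RL-\bu^\ff)+\ut_n(a)-\ut_n(a^\RL).
\end{equation}
Hence $U-U^\app$ is $O(\cE)$ in $L^2$ and $O(A)$ in $H^s$, and we interpolate.
\end{proof}

\subsection{Strong convergence; proof of Theorem~\ref{T.conv}}

\noindent\emph{The rigid-lid solution.}
Uniqueness follows from Proposition~\ref{P.super} with $V^\ff=0$ and $V^\init=V^\RL(0)$: two admissible solutions with the same data are limits of the same family.

For existence we use compactness, as in \cite{D16}. Let $V_\rr$ be given by Theorem~\ref{T.WP}, and let $\mathbb P$ be the Leray projection. By \eqref{FSV}, $\partial_tZ_\rr$ and $\partial_t\mathbb P\ub_\rr$ are bounded in $L^\infty_tH^{s-1}$. Along a subsequence, $Z_\rr$ and $\mathbb P\ub_\rr$ converge in $C^0_tC^1_{\rm loc}$, and $\ub_\rr$ converges weakly-$*$ in $L^\infty_tH^s$. Also $\rr p_\rr\to0$. The first equation of \eqref{FSV} gives $\nabla\cdot(\hb\ub)=0$ in the limit.

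In the other equations, every term is affine in $(\ub,\nabla\ub)$ with strongly convergent coefficients, except $\rr^{-1}\nabla p$ and
\[
(\ub\cdot\nabla)\ub=\tfrac12\nabla|\ub|^2+(\curl\mathbb P\ub)\,\ub^\perp .
\]
We may therefore pass to the limit, testing the second equation against divergence-free fields. As $1-\Pi=(1-\Pi)\mathbb P$, the limit is an admissible solution with pressure \eqref{press} and with $\ub(0)=(1-\Pi)\ub^0$. This proves (i).

\medskip\noindent\emph{Convergence in $L^2$ for $d=2$.}
We apply Proposition~\ref{P.super} with $V^\ff=e^{-tL/\rr}V^\ff(0)$. Since $L$ is skew-adjoint for the weighted norm and commutes with $\Lambda_b^s$, we have $A=O(1)$. The initial mismatch is $O(\rr)$, and $R^\ff=(\nabla\cdot(p^\ff\bu^\ff),(\bu^\ff\cdot\nabla)\bu^\ff)$. As $g\in L^\infty_tL^2$, it follows that
\[
\cE\le C\big(\|V^\ff\|_{L^1_tW^{1,\infty}}+\rr+\eps_\pi\big).
\]
This tends to zero by Lemma~\ref{L.decay} and dominated convergence. If $b=0$ it is $O(\rr^{1/4})$ by \eqref{Str}, which proves (iii).

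\medskip\noindent\emph{Convergence in $L^2$ for $d=1$.}
Now $R^\ff=0$, and $A=O(1)$ by assumption. (For small $T$ this is Theorem~\ref{T.WP} applied to \eqref{SV}.) Let $\chi>0$ solve $\chi'/\chi=|\hb'|/\hb+(1+x^2)^{-1}$. It is bounded above and below. From \eqref{SV},
\[
\rr\frac d{dt}\int\chi\,p^\ff u^\ff=\frac12\int\Big(\chi'(p^\ff)^2+(\chi'\hb-\chi\hb')(u^\ff)^2\Big)+O(\rr).
\]
Hence $\int_0^T\!\!\int(1+x^2)^{-1}|V^\ff|^2=O(\rr)$. By interpolation, $V^\ff\to0$ in $L^1_tW^{1,\infty}_{\rm loc}$. Since $V^\ff$ is bounded in $W^{1,\infty}$ and $g\in C^0_tL^2$, we get $\cE\to0$.

\medskip\noindent\emph{Convergence in $H^s$.}
In both dimensions, $V$ exists on $[0,T]$ and $V-V^\ff\to V^\RL$ in $L^\infty_tL^2$. By Lemma~\ref{L.tails}, the high frequencies of $V$ are uniformly small in $H^s$. The same is true of $V^\ff$: for $d=1$ by the same lemma, and for $d=2$ because $e^{-tL/\rr}$ is uniformly bounded on $H^s$ and $H^{s+1}$. It is then true of $V^\RL$ by Fatou's lemma. So the convergence holds in $L^\infty_tH^s$, and (ii) follows from \eqref{VtoU}.\qed

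\subsection{Large surface deformations; proof of Theorem~\ref{T.large}}

We apply Proposition~\ref{P.super} with $R^\ff=0$. The initial mismatch comes only from the presence of $\zeta_1$ in the definition of $\ub$, and is $O(\eps)$ in $H^s$. Since $\partial_tV^\RL\in L^\infty_tH^1$, the function $g_*(\bx)=\sup_tg(t,\bx)$ belongs to $L^2$. Write $G=|V^\ff|+|\nabla V^\ff|$.

\medskip\noindent\emph{Case (a).}
Let $X(t)=\|V^\ff\|_{L^1(0,t;W^{1,\infty})}$. As long as $X\le1$ and $\rr|p^\ff|_{W^{1,\infty}}\le1/2$, Proposition~\ref{P.Hs} with $\iota=0$ gives $|V^\ff|_{H^s}\le C\eps/\rr$. This improves the bound on $\rr p^\ff$, since $\eps\to0$. The flow remains irrotational, so
\[
\partial_tV^\ff+\rr^{-1}LV^\ff=F=-\big(\nabla\cdot(p^\ff\bu^\ff),\tfrac12\nabla|\bu^\ff|^2,0\big).
\]
By \eqref{KP}, $\|F\|_{L^1(0,t;H^2)}\le CX\eps/\rr\le C\eps/\rr$. Duhamel's formula, Minkowski's inequality and \eqref{Str} give
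\[
X\le CT^{3/4}\rr^{1/4}\,\frac\eps\rr\le Cc_0,\qquad\|G\|_{L^\infty_\bx L^2_t}\le C\rr^{1/2}\,\frac\eps\rr .
\]
If $c_0$ is small then $X\le1/2$, so $V^\ff$ exists on $[0,T]$ with these bounds. Moreover
\[
\|gG\|_{L^1_tL^2}\le T^{1/2}|g_*|_{L^2}\|G\|_{L^\infty_\bx L^2_t}\le C\eps\rr^{-1/2}.
\]
Thus $A\le C\eps/\rr$ and $\cE\le C\eps\rr^{-1/2}$, which gives $\cE^{1-\sigma/s}A^{\sigma/s}\le C\rr^{1/4-\sigma/(2s)}$.

\medskip\noindent\emph{Case (b).}
Put $\tau=t/\rr$, and look for $\rr\bu^\ff=\nabla\Psi$ and $\rr p^\ff=-\partial_\tau\Psi-\frac12|\nabla\Psi|^2$. Then \eqref{SV} becomes
\[
\partial_\tau^2\Psi-\Delta\Psi=-2\nabla\Psi\cdot\nabla\partial_\tau\Psi-\nabla^2\Psi(\nabla\Psi,\nabla\Psi)-\big(\partial_\tau\Psi+\tfrac12|\nabla\Psi|^2\big)\Delta\Psi,
\]
with data $\Psi=\eps\phi$ and $\partial_\tau\Psi=-\eps f-\frac12\eps^2|\nabla\phi|^2$. Since $T/\rr\le c_0^2\eps^{-2}$, estimate \eqref{Kla} applies up to $t=T$ if $c_0$ is small. It gives $A\le C\eps/\rr$ and
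\[
G\le C\,\frac\eps\rr\,(1+\tau)^{-1/2}\big(1+|\tau-|\bx||\big)^{-1/2}.
\]
Hence $\|V^\ff\|_{L^1_tW^{1,\infty}}\le C\eps(T/\rr)^{1/2}\le C$. By the Cauchy--Schwarz inequality in $\tau$,
\[
\|gG\|_{L^1_tL^2}\le C\eps\Big(\int_0^{T/\rr}\frac{d\tau}{1+\tau}\Big)^{1/2}\Big(\int_{\RR^2}g_*^2\int_0^{T/\rr}\frac{d\tau}{1+|\tau-|\bx||}\,d\bx\Big)^{1/2}\le C\eps|\log\rr| .
\]
Thus $\cE\le C\eps|\log\rr|$ and $\cE^{1-\sigma/s}A^{\sigma/s}\le C\rr^{1/2-\sigma/s}|\log\rr|$.

\medskip
In both cases $\cE^{1-\sigma/s}A^{\sigma/s}\to0$ for every $\sigma<s/2$. Since $s>4$ we may take $\sigma>2$, and Proposition~\ref{P.super} gives the theorem.\qed

\section{Breakdown; proof of Theorem~\ref{T.blow}}\label{S.blow}

Suppose that a $C^1$ solution exists on $[0,T]$. Set $\tau=t/\rr$, $\tau_*=T/\rr\in[1,1/\rr]$, $\bw_n=\rr\bu_n$ and $\nu_i=\rr^2r_i$. Then $\sum_{i\le n}\nu_i=\gamma_n$, and
\[
\partial_\tau h_n+\nabla\cdot(h_n\bw_n)=0,\qquad\gamma_n\big(\partial_\tau\bw_n+(\bw_n\cdot\nabla)\bw_n\big)+\sum_{i\le n}\nu_i\nabla\zeta_i=0 .
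\]

\noindent\emph{Speed of propagation.}
Let
\[
E=\frac12\sum_i\nu_i\zeta_i^2+\frac12\sum_n\gamma_n\delta_n|\bw_n|^2,\qquad\mathbf F=\sum_n\delta_n\bw_n\sum_{i\le n}\nu_i\zeta_i .
\]
The Cauchy--Schwarz inequality and $\sum\delta_n=1$ give $|\mathbf F|\le E$. Each nonlinear term is the product of an unknown and a first derivative, so $\partial_\tau E+\nabla\cdot\mathbf F\le CE$ on compact sets. Integrating on backward cones, we see that the solution vanishes outside the set $\mathcal O_\tau$ of points within distance $\tau$ of the initial support. The velocities are then Lipschitz, so the $h_n$ remain positive.

Let $x$ be the first coordinate. If $d=2$, the data are supported in $[-1,1]\times[-\ell,\ell]$, with $\ell=1$ in case (b). The section of $\mathcal O_\tau$ at $x=\tau+1-x'$ then has length at most $2\ell+2\sqrt{2\tau x'}$. Therefore
\[
\int_{\mathcal O_\tau}e^x\,d\bx\le\Theta e^\tau\qquad(0\le\tau\le\tau_*),
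\]
with $\Theta=C\tau_*^{1/2}$ in cases (a) and (b), and $\Theta=e$ in case (c).

\medskip\noindent\emph{A differential inequality.}
Let $\underline\eta_i=\sum_{n\ge i}\delta_n\in(0,1]$, and set
\[
m=\sum_i\nu_i\zeta_i=\sum_n\gamma_n(h_n-\delta_n),\qquad P=\sum_i\nu_i\big(\underline\eta_i\zeta_i+\tfrac12\zeta_i^2\big).
\]
Conservation of the total mass and momentum reads
\[
\partial_\tau m+\nabla\cdot\sum_n\gamma_nh_n\bw_n=0,\qquad\partial_\tau\sum_n\gamma_nh_n\bw_n+\nabla\cdot\sum_n\gamma_nh_n\bw_n\otimes\bw_n+\nabla P=0 .
\]
We have $\underline\eta_1=1$, $\sum_i\nu_i=1$ and $\sum_{i\ge2}\nu_i=\rr^2$. Young's and Jensen's inequalities give
\[
P-m=\sum_i\nu_i\big(\tfrac12\zeta_i^2-(1-\underline\eta_i)\zeta_i\big)\ge\tfrac14\sum_i\nu_i\zeta_i^2-\rr^2\ge\tfrac14m^2-\rr^2 .
\]
So $Y=\int me^x\,d\bx$ satisfies $Y'(0)=0$ and
\[
Y''\ge\int Pe^x\,d\bx\ge Y+\frac14\int m^2e^x\,d\bx-\rr^2\Theta e^\tau\ge Y+\frac{Y^2}{4\Theta e^\tau}-\rr^2\Theta e^\tau .
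\]
For $y=e^{-\tau}Y/\Theta$ this becomes
\[
y''+2y'\ge\tfrac14y^2-\rr^2,\qquad y(0)=-y'(0)=y_0=\frac{\gamma_1}\Theta\int\zeta_1^\init e^x\,d\bx .
\]
With $c>0$ depending only on $f$, the number $y_0$ is at least $c\eps\tau_*^{-1/4}$, $c\eps\tau_*^{-1/2}$ and $c\eps$ in cases (a), (b) and (c) respectively. In each case $y_0\ge cC_0/\tau_*$. In particular $\rr^2\tau_*\le1/\tau_*\le y_0/2$ if $C_0$ is large.

\medskip\noindent\emph{Conclusion.}
Integrating once,
\[
y'+2y\ge z(\tau):=\frac{y_0}2+\frac14\int_0^\tau y^2 .
\]
Thus $y>0$ and $z$ is increasing. Suppose that $z(\tau)\ge k>0$, and let $\alpha=\min(1,k^{-1/3})$. Then $y\ge e^{-2}\alpha k$ from time $\tau+\alpha$ on, so $z\ge2k$ at time $\tau+\alpha+4e^4/(\alpha^2k)$. The doubling time is therefore at most $C(k^{-1}+k^{-1/3})$.

Summing over $k=2^{j-1}y_0$, $j\ge0$, we find that $z$ is unbounded before the time $C(y_0^{-1}+y_0^{-1/3})$. As $\tau_*\ge1$, this time is smaller than $\tau_*$ when $C_0$ is large. This contradicts the continuity of $y$ on $[0,\tau_*]$.\qed

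\appendix
\section{Notations and technical tools}\label{S.app}

\subsection{Notations, products and commutators}

We write $|\cdot|_X$ for norms in the space variable, and $\|\cdot\|$ for space-time norms and for operator norms on $L^2$. The subscript $t$ refers to the interval $[0,T]$. We set $D=-i\nabla$, $\Lambda=(1-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl=\nabla^\perp\cdot$. Constants may depend on $d,N,s,\delta_n,r_2,\dots,r_N$ and $b$, but never on $\rr$.

We use the following standard estimates \cite{BCD,KP}. For $\sigma>0$ and $s\ge1$,
\begin{equation}\label{KP}
\begin{aligned}
|fg|_{H^\sigma}&\le C\big(|f|_{L^\infty}|g|_{H^\sigma}+|f|_{H^\sigma}|g|_{L^\infty}\big),\\
|[\Lambda^s,f]g|_{L^2}&\le C\big(|\nabla f|_{L^\infty}|g|_{H^{s-1}}+|f|_{H^s}|g|_{L^\infty}\big).
\end{aligned}
\end{equation}
If $F$ is smooth near $K$ and $a$ takes values in $K$, then
\begin{equation}\label{Moser}
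|F(a)-F(a^0)|_{H^s}\le C(F,K)\,|a-a^0|_{H^s}.
\end{equation}

\subsection{Symbolic calculus}\label{S.calculus}

Let $\Sigma(\bx,\be)$ be a matrix, bounded and Lipschitz in $\bx$, and smooth in $\be\in\mathbb S^{d-1}$. We denote by $\Op(\Sigma)$ the operator with symbol $\Sigma(\bx,\xi/|\xi|)$. For a large fixed integer $k$, set $[\Sigma]_0=\sup_\bx|\Sigma(\bx,\cdot)|_{C^k}$ and $[\Sigma]_1=[\nabla_\bx\Sigma]_0$. Calder\'on's commutator theorem \cite{Cal}, applied to the Fourier series of the symbols in $\be$, gives $\|\Op(\Sigma)\|\le C[\Sigma]_0$ and
\begin{equation}\label{Cald}
\begin{gathered}
\big\|[\partial,\Op(\Sigma)]\big\|+\big\|\big(\Op(\Sigma)^*-\Op(\Sigma^*)\big)\partial\big\|\le C[\Sigma]_1,\\
\big\|\big(\Op(\Sigma)\Op(\Sigma')-\Op(\Sigma\Sigma')\big)\partial\big\|\le C\big([\Sigma]_1[\Sigma']_0+[\Sigma]_0[\Sigma']_1\big),
\end{gathered}
\end{equation}
where $\partial$ stands for $\partial_j$ or $|D|$.

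We also use Seeley's theorem on complex powers, in its version on $\RR^d$ \cite{KT}. Let $\mathcal P$ be a second-order differential system whose coefficients are bounded with all their derivatives. Assume that it is self-adjoint and nonnegative for a smooth, uniformly positive weight, and that its principal symbol is $\hb|\xi|^2\,{\rm Id}$. Then for every real $s$, $(1+\mathcal P)^{s/2}$ is a pseudodifferential operator of class $S^s_{1,0}$ with principal symbol $\hb^{s/2}|\xi|^s\,{\rm Id}$.

\subsection{Waves in dimension two}

If $b=0$ and $V=(p,\bu,0)$ with $\bu$ irrotational, then
\begin{equation}\label{Str}
\|e^{-tL/\rr}V\|_{L^4_tL^\infty_\bx}\le C\rr^{1/4}|V|_{H^1},\qquad\|e^{-tL/\rr}V\|_{L^\infty_\bx L^2_t}\le C\rr^{1/2}|V|_{H^1},
\end{equation}
with $C$ independent of the time interval. The first bound is the Strichartz estimate for data in $\dot B^{3/4}_{2,1}\supset H^1$; see \cite[Chapter 8]{BCD}. The second follows from Plancherel's theorem in time:
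\[
\int_\RR|e^{\pm i\tau|D|}f(\bx)|^2\,d\tau\le C\int_0^\infty\Big(\int_{\mathbb S^1}|\hat f(\lambda\be)|\,d\be\Big)^2\lambda^2\,d\lambda\le C|f|_{\dot H^{1/2}}^2 .
\]

Next, consider $\partial_\tau^2\Psi-\Delta\Psi=\sum g^{jk}(\partial\Psi)\partial_j\partial_k\Psi$ on $\RR^{1+2}$, with $g^{jk}$ smooth and $g^{jk}(0)=0$. Let the data be $\eps$ times a bounded family in $C_c^\infty$. Klainerman's vector field method \cite{Kla}, \cite[Chapter VI]{Hor} shows that for each $k$ there are $c,C>0$ such that, for $\eps$ small, the solution exists for $\tau\le c\eps^{-2}$ and satisfies
\begin{equation}\label{Kla}
|\partial\Psi(\tau)|_{H^k}\le C\eps,\qquad|\partial\Psi|+|\partial^2\Psi|\le C\eps\,(1+\tau)^{-1/2}\big(1+|\tau-|\bx||\big)^{-1/2}.
\end{equation}

\begin{Lemma}\label{L.decay}
Let $d=2$, $b\in C_c^\infty$, $s>2$, and let $V=(p,\bu,0)\in H^s$ with $\bu$ a gradient. Then $|e^{-\tau L}V|_{W^{1,\infty}}\to0$ as $\tau\to\infty$.
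\end{Lemma}

\begin{proof}
The operator $\mathcal D=-\nabla\cdot\hb\nabla$ equals $-\Delta$ outside a ball. It has no eigenvalue, by Rellich's theorem and unique continuation. By \cite{Kur}, it has no singular continuous spectrum, the wave operators for $(\mathcal D,-\Delta)$ exist and are complete, and the invariance principle holds. So for each $f\in L^2$ there are $f_\pm\in L^2$ such that
\[
e^{\pm i\tau\sqrt{\mathcal D}}f-e^{\pm i\tau|D|}f_\pm\to0\quad\text{in }L^2 .
\]
By density and the decay of free waves, $e^{\pm i\tau\sqrt{\mathcal D}}f\to0$ in $L^2+L^\infty$.

A family that is bounded in $H^s$ and tends to zero in $L^2+L^\infty$ also tends to zero in $W^{1,\infty}$, as one sees by separating low and high frequencies. Consider the solutions $(-\partial_\tau\varphi,\nabla\varphi,0)$, where
\[
\varphi=e^{i\tau\sqrt{\mathcal D}}f+e^{-i\tau\sqrt{\mathcal D}}f'
\]
and $f,f'$ have compact spectral support in $(0,\infty)$. They are bounded in every $H^k$, so they tend to zero in $L^\infty$. Their data are dense in $L^2$ among the $V$ under consideration. Hence $e^{-\tau L}V\to0$ in $L^2+L^\infty$. Since $e^{-\tau L}V$ is bounded in $H^s$, the lemma follows.
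\end{proof}

\end{document}
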